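# Stationary solutions of the one-dimensional nonlinear Schrödinger equation: Case of general repulsive nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify and count the stationary solutions of the one-dimensional nonlinear Schrödinger equation with a repulsive nonlinearity $f(|\psi|^2)\psi$, at fixed particle number, in a box and on a ring. For the cubic equation, Carr, Clark, and Reinhardt found trains of grey solitons whose notch and winding numbers obey explicit bounds. We prove that there is exactly one train for each pair within these bounds and none outside them, at every length and density, if and only if $\rho^2f'''(\rho)\le4f'(\rho)$. Under this condition a train with $j$ notches has Morse index $2j-1$. For $f=\rho^\sigma$ the condition is $\sigma\le(3+\sqrt{17})/2$. It also covers the standard nonpolynomial models of a cigar-shaped condensate.

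## I. Introduction

The cubic nonlinear Schrödinger equation (NLSE) describes a Bose-Einstein condensate in a narrow channel as long as the transverse profile stays frozen. At higher density the profile swells and the nonlinearity becomes nonpolynomial [1,2]. For impenetrable bosons a quintic nonlinearity has been proposed [3], and in optics the response may saturate. It is natural to ask which features of the cubic equation survive in these nonintegrable models.

Carr, Clark, and Reinhardt [4] expressed the stationary states of the repulsive cubic NLSE, in a box and on a ring, through elliptic functions. Along with the counterparts of the linear states they found nodeless trains of grey solitons. These are labelled by a notch number $j$ and a winding number $n$, subject to explicit bounds. Their uniqueness rests on a monotonicity in the elliptic parameter, which is noted but not proved in Ref. [4]. In this article we determine exactly which repulsive nonlinearities have this set of stationary states.

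The cubic case has since been studied in depth. Kosugi, Morita, and Yotsutani [5] obtained the complete bifurcation diagram on a ring with the chemical potential prescribed. Gallay and Hărăguş [6] proved that, at fixed chemical potential, the period and the phase increment are global coordinates on the set of trains. Kfoury, Le Coz, and Tsai [7] proved a similar statement for mass and momentum. Rotating rings and twisted boundary conditions are treated in Refs. [8,9]. All of these works use the reduction to elliptic integrals.

For general nonlinearities, Benzoni-Gavage, Mietka, and Rodrigues [10] and Audiard and Rodrigues [11] analyzed the nondegeneracy and stability of periodic waves in the limits of small amplitude and long period. To our knowledge, an exact count at all amplitudes has not been given beyond the cubic equation, and no necessary and sufficient condition for the list of Ref. [4] has been identified. We obtain both by elementary methods, from the second variation of the energy.

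## II. The NLSE with general nonlinearity

With $\hbar=2M=1$, a stationary state $\psi=u(x)e^{-i\mu t}$ of mean density $\bar\rho$ on an interval of length $L$ satisfies

$$-u_{xx}+f(|u|^2)u=\mu u,\qquad \frac1L\int_0^L|u|^2dx=\bar\rho .\tag{1}$$

The chemical potential $\mu$ is an unknown. We call $f$ *repulsive* if it is continuous on $[0,\infty)$ and smooth on $(0,\infty)$ with $f'>0$, and we assume this throughout. A shift of $\mu$ makes $f(0)=0$. The energy density is $|u_x|^2+F(|u|^2)$, where $F(\rho)=\int_0^\rho f$. Equation (1) has the first integrals

$$J=\mathrm{Im}(\bar uu_x),\qquad E=|u_x|^2+\mu|u|^2-F(|u|^2).\tag{2}$$

We define the healing length and the scale parameter by

$$\xi=[\bar\rho f'(\bar\rho)]^{-1/2},\qquad\lambda=\xi/L .\tag{3}$$

For the cubic equation these are the parameters of Ref. [4]. The condition that governs the classification is

$$\rho^2f'''(\rho)\le4f'(\rho)\quad\text{for all }\rho>0.\tag{4}$$

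One consequence of (4) will be used repeatedly. The function $\nu=\rho f''/f'$ satisfies $\rho\nu'\le4+\nu-\nu^2$. If $\nu$ were ever below $(1-\sqrt{17})/2$, this Riccati inequality would drive it to $-\infty$ at a finite density, which is impossible. Since $(1-\sqrt{17})/2>-5/3$, condition (4) implies

$$\rho f''(\rho)>-\tfrac53f'(\rho)\quad\text{for all }\rho>0.\tag{5}$$

## III. Box boundary conditions

The box, $u(0)=u(L)=0$, requires only repulsion and a standard convexity argument (see, e.g., Ref. [12]).

Suppose that $u$ vanishes somewhere. It solves a linear equation with the real continuous potential $f(|u|^2)$, so it is real up to a constant phase and its zeros are simple. By (2), the first extremum after any zero occurs when $u^2$ reaches the smallest positive root of $E-\mu\rho+F(\rho)$. The initial value problem at that extremum determines $u$ up to the two neighboring zeros. Hence $u$ consists of congruent arches of alternating sign.

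If there are $j$ arches, each is, up to sign, a positive solution in a box of length $T=L/j$ with mean density $\bar\rho$. Such a solution exists, because the energy has a nonnegative minimizer at fixed norm.

It is also unique. A positive solution $u$ is the ground state of $-\partial_x^2+f(u^2)$. For any $\tilde u$ with the same norm and boundary values, the energy of $\tilde u$ therefore exceeds that of $u$ by at least

$$\int_0^T\left[F(|\tilde u|^2)-F(u^2)-f(u^2)(|\tilde u|^2-u^2)\right]dx .$$

Since $F$ is strictly convex, this is positive unless $|\tilde u|=u$. Two different positive solutions would thus each have lower energy than the other.

For every repulsive $f$ and every $j\ge1$, the box therefore has exactly one solution with $j-1$ nodes, up to a constant phase. There are no other solutions.

## IV. Periodic boundary conditions

On a ring we impose

$$u(x+L)=e^{2\pi i\theta}u(x).\tag{6}$$

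The periodic case is $\theta=0$, and other values describe rotation or a threaded flux. A nodeless solution gains a phase $2\pi n$ around the ring, with $n\in\theta+\mathbb Z$. We call a solution *complex* if it is nodeless and its density is not constant. Its notch number $j$ is the number of density minima. Our main result is the following.

**Theorem.** *Let $f$ be repulsive.*

*(a) Suppose that (4) holds. For all $L$, $\bar\rho$, $\theta$, $j\ge1$, and $n\in\theta+\mathbb Z$, a complex solution with notch number $j$ and winding number $n$ exists if and only if*

$$\frac j2<|n|<\sqrt{\frac{j^2}4+\frac1{8\pi^2\lambda^2}} .\tag{7}$$

*It is unique up to translation and a constant phase.*

*(b) Under (4), the second variation of the energy at this solution, at fixed norm, has exactly $2j-1$ negative directions. Its only zero modes are translation and phase rotation.*

*(c) Suppose that (4) fails at $\rho=\bar\rho$. Then for some $L$ the periodic ring with mean density $\bar\rho$ has a complex solution that violates the upper bound in (7).*

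We first list the two simpler types of solution, which complete the classification.

### A. Constant amplitude solutions

If $|u|$ is constant, then (2) shows that the phase is linear. Up to a constant phase,

$$u=\sqrt{\bar\rho}\,e^{2\pi inx/L},\qquad\mu=f(\bar\rho)+(2\pi n/L)^2,\qquad n\in\theta+\mathbb Z .$$

### B. Real symmetry-breaking solutions

By Sec. III, a solution with a node consists of $j$ congruent arches of alternating sign. It exists precisely when $e^{2\pi i\theta}=(-1)^j$, and it is then unique up to translation and phase.

### C. Complex symmetry-breaking solutions

Write $u=\sqrt\rho\,e^{i\phi}$, so that $\phi_x=J/\rho$. If $J=0$, then Eq. (1) at the extrema gives $f(\max\rho)\le\mu\le f(\min\rho)$, and $\rho$ is constant. After a complex conjugation we may therefore take $J>0$ and $n>0$. Equation (1) becomes

$$-\frac{\rho_{xx}}{2\rho}+\frac{\rho_x^2}{4\rho^2}+\frac{J^2}{\rho^2}+f(\rho)=\mu .\tag{8}$$

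Together with (2) this gives

$$\rho_x^2=4P(\rho),\qquad\rho_{xx}=2P'(\rho),\qquad P=\rho F-\mu\rho^2+E\rho-J^2 .\tag{9}$$

Thus $\rho$ oscillates between two simple zeros $a<b$ of $P$, with minimal period $T=L/j$. We place a minimum at $x=0$. Then $\rho$ is even and $\rho_x>0$ on $(0,T/2)$.

We fix $T$ and $\bar\rho$ and call any such solution of (8) a *cell*, whatever its phase increment. Writing $\langle\cdot\rangle$ for the spatial mean, its mean phase gradient is

$$v=J\langle1/\rho\rangle .$$

Repeating a cell $j$ times gives a solution with winding number $n$ exactly when $v=2\pi n/L$. Part (a) is therefore equivalent to the statement that $v$ maps the set of cells bijectively onto the interval

$$\frac\pi T<v<v_c,\qquad v_c^2=\frac{\pi^2}{T^2}+\frac12\bar\rho f'(\bar\rho).\tag{10}$$

The cells are given by quadratures. Put $P=(\rho-a)(b-\rho)R(\rho)$ and $\kappa=J^2/(ab)$, and denote divided differences by square brackets. Second divided differences of $P/\rho$ and of $P$ give

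$$R=\kappa-\rho\,F[a,b,\rho]=\mu-(\rho F)[a,b,\rho],\qquad\mu=\kappa+F[a,b].\tag{11}$$

Conversely, any $0<a<b$ and $\kappa$ for which $R>0$ on $[a,b]$ define a periodic solution of (8). Substitute $\rho=\rho_0-A\cos\alpha$, where $\rho_0=(a+b)/2$ and $A=(b-a)/2$. Then

$$T=\int_0^\pi\frac{d\alpha}{\sqrt R},\qquad\bar\rho\,T=\int_0^\pi\frac{\rho\,d\alpha}{\sqrt R},\qquad vT=\int_0^\pi\sqrt{\frac\kappa R}\;\frac{\sqrt{ab}}\rho\,d\alpha .\tag{12}$$

Since $F$ is strictly convex, $R<\kappa$. Also $\int_0^\pi\sqrt{ab}\,d\alpha/\rho=\pi$. Hence $v>\pi/T$, and the lower bound in (7) holds for every repulsive $f$.

Under (4) we have $(\rho F)'''=3f'+\rho f''>0$ by (5). The second expression for $R$ in (11) then gives

$$R'(\rho)<0\quad\text{on }[a,b].\tag{13}$$

### D. Plane wave limit

In this subsection we do not assume (4). At $A=0$ the first two equations of (12) read

$$T=\pi\left[\kappa-\tfrac12\rho_0f'(\rho_0)\right]^{-1/2},\qquad\bar\rho=\rho_0 .$$

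Their Jacobian with respect to $(\rho_0,\kappa)$ is nonzero. The cells with $(A,\rho_0,\kappa)$ near $(0,\bar\rho,v_c^2)$ therefore form one smooth curve, parametrized by $A$.

Let $p=\pi^2/T^2$ and $G=(3f'+\rho f'')/6$. Taylor expansion about $\rho_0$ gives

$$\rho F[a,b,\rho]=\frac{\rho_0f'}2-GA\cos\alpha+A^2\left[\frac{f''}6\cos^2\alpha+\frac{\rho_0f'''}{24}(1+\cos^2\alpha)\right]+O(A^3).$$

Insert this in (12), and now evaluate all coefficients at $\bar\rho$. Up to $O(A^3)$,

$$\rho_0=\bar\rho-\frac{GA^2}{4p},\qquad ab\,\langle1/\rho\rangle^2=1-\frac{GA^2}{2p\bar\rho},$$

$$\kappa=v_c^2+A^2\left[\frac{f''}{12}+\frac{\bar\rho f'''}{16}+\frac{G(3G-f'-\bar\rho f'')}{8p}\right].$$

Since $v^2=\kappa\,ab\,\langle1/\rho\rangle^2$, we obtain

$$v^2=v_c^2+\left[\frac{\bar\rho^2f'''-4f'}{16\bar\rho}-\frac{T^2(3f'+\bar\rho f'')^2}{96\pi^2}\right]A^2+O(A^3).\tag{14}$$

If (4) holds, the bracket is negative by (5). The curve then contains exactly one cell for each $v$ slightly below $v_c$.

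If (4) fails at $\bar\rho$, the bracket is positive for small $T$. The curve then covers an interval of values $v>v_c$. Choose one for which $vT/2\pi$ is a rational number $n/j$, and set $L=jT$. The result is a periodic solution that violates (7), which proves part (c).

### E. Nondegeneracy

From here to the end of Sec. IV we assume (4). The essential step is to show that the family of cells cannot fold at any amplitude.

Eliminating the phase, as in Ref. [5], we regard a cell as a critical point, at fixed $v$ and $\langle\rho\rangle$, of

$$\mathcal E_v[\rho]=\left\langle\frac{\rho_x^2}{4\rho}+F(\rho)\right\rangle+\frac{v^2}{\langle1/\rho\rangle}.\tag{15}$$

The Euler-Lagrange equation is (8) with $J=v/\langle1/\rho\rangle$. Let $W(\rho)=F(\rho)-J^2/\rho$. The second variation is

$$H(\eta)=H_0(\eta)+\frac{2J^2\langle\eta/\rho^2\rangle^2}{\langle1/\rho\rangle},\qquad H_0(\eta)=\left\langle\frac\rho2\left[(\eta/\rho)_x\right]^2+W''\eta^2\right\rangle .\tag{16}$$

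Here $H_0(\eta)=\langle\eta\mathcal L\eta\rangle$, where $\mathcal L$ is the linearization of (8) at fixed $J$ and $\mu$:

$$\mathcal L\eta=-\frac{[\rho(\eta/\rho)_x]_x}{2\rho}+W''\eta=-\left(\frac{\eta_x}{2\rho}\right)_x+V\eta .\tag{17}$$

The potential $V$ is smooth, even, and $T$-periodic. Differentiating (8) gives $\mathcal L\rho_x=0$.

Let $\mathcal X$ be the space of even $T$-periodic $H^1$ functions of zero mean. It contains $\rho_{xx}$. In Appendices A and B we prove, for every cell,

$$H(\rho_{xx})<0,\tag{18}$$

$$H(\eta)>0\quad\text{for all nonzero }\eta\in\mathcal X\text{ with }\eta(0)=0 .\tag{19}$$

By (19), $\mathcal X$ has no two-dimensional subspace on which $H\le0$. An element of the kernel of $H$, together with $\rho_{xx}$, would span such a subspace. Thus on $\mathcal X$ the form $H$ has exactly one negative direction and no kernel.

Now regard the left side of (8), with $J=v/\langle1/\rho\rangle$ and with its mean subtracted, as a map. It takes positive even $T$-periodic $C^2$ functions of mean $\bar\rho$ to even continuous functions of mean zero. Its derivative is the operator of the form $H$, which is Fredholm of index zero and, as just shown, injective.

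The implicit function theorem therefore applies. Nearby solutions are again cells, since $\rho_{xx}\ne0$ at $0$ and $T/2$. Hence $v$ is a local homeomorphism from the set of cells to the real line.

### F. Bounds

We next control the ends of the family. By (13), the weight $R^{-1/2}$ in (12) increases with $\rho$. Therefore

$$a+b\le2\bar\rho .\tag{20}$$

It follows that $F[a,b,\rho]\le C$ on $[a,b]$, with one constant $C$ for all cells. Indeed, for $a\le\bar\rho/2$ this divided difference is at most $2f(2\bar\rho)/\bar\rho$. For $a\ge\bar\rho/2$ it is at most the maximum of $f'/2$ on $[\bar\rho/2,2\bar\rho]$.

Thus $\kappa-C\rho\le R<\kappa$. By (12), $R$ takes the value $p=\pi^2/T^2$ somewhere, so

$$p<\kappa\le p+2C\bar\rho .$$

In particular $J$ and $\mu$ are bounded. Split the phase integral into the parts $\rho\le\delta$ and $\rho>\delta$, where $0<\delta<p/C$. This gives

$$\pi<vT\le\frac\pi{\sqrt{1-C\delta/p}}+\frac{JT}\delta ,\tag{21}$$

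so $v$ is bounded as well.

Any sequence of cells has a subsequence along which $(a,b,\kappa)$ converges. There are three possibilities.

1. If $a\to0$, then $J^2=\kappa ab\to0$. Since $\delta$ in (21) is arbitrary, $v\to\pi/T$.
2. If $a\to\bar\rho$, then $b\to\bar\rho$ by (20) and $\kappa\to v_c^2$ by (12). The cells eventually lie on the curve of Sec. IV D, and $v\to v_c$.
3. Otherwise the solutions of (8) with $\rho(0)=a$ and $\rho_x(0)=0$ converge in $C^2$. The limit is positive, nonconstant, and monotone on $[0,T/2]$, so it is a cell.

The local homeomorphism $v$ is therefore proper over each of the intervals $(\pi/T,v_c)$ and $(v_c,\infty)$. On each of them the number of cells with a given $v$ is finite and constant.

On $(v_c,\infty)$ this number is zero, because $v$ is bounded. The range of $v$ is open, so no cell has $v=v_c$ either. Consequently every sequence with $v\to v_c$ falls under case 2. By Sec. IV D the number on $(\pi/T,v_c)$ is one. This proves (10), and hence part (a).

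### G. Spectrum of the second variation

Any function near a complex solution can be written as $\sqrt\rho\,e^{i\phi}$ with

$$\phi_x=\frac v{\langle1/\rho\rangle\rho}+\vartheta_x ,$$

where $\rho$ and $\vartheta$ are $L$-periodic. Its energy per unit length is exactly $\mathcal E_v[\rho]+\langle\rho\vartheta_x^2\rangle$. The variable $\vartheta$ contributes one zero mode, the phase rotation, and no negative direction.

It remains to study $H$ on $L$-periodic functions of zero mean. We complexify and decompose into the $j$ Bloch sectors $\eta(x+T)=\zeta\eta(x)$, with $\zeta^j=1$.

For $\zeta=1$, the even functions give one negative direction and no kernel, by Sec. IV E. On odd functions $H=H_0$, with Dirichlet conditions on $[0,T/2]$. There $\rho_x$ is a positive zero mode and hence the ground state. The odd functions thus give only the translation mode.

For $\zeta\ne1$, both $\langle\eta\rangle$ and $\langle\eta/\rho^2\rangle$ vanish automatically, so again $H=H_0$. Let $\epsilon_0<\epsilon_1\le\epsilon_2<\cdots$ be the $T$-periodic eigenvalues of $\mathcal L$. We use two standard facts about periodic Sturm-Liouville operators [13]:

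- A periodic eigenfunction with exactly two zeros per period belongs to $\epsilon_1$ or $\epsilon_2$.
- For $|\zeta|=1$ and $\zeta\ne1$, exactly two eigenvalues, counted with multiplicity, lie below $\epsilon_1$. All the others lie above $\epsilon_2$.

Applied to $\rho_x$, the first fact gives $0\in\{\epsilon_1,\epsilon_2\}$. By the second, each of these $j-1$ sectors has two negative directions and no kernel. The total is $1+2(j-1)=2j-1$, which proves part (b).

## V. Connection with physical models

For a power law $f=\rho^\sigma$, condition (4) reads $(\sigma-1)(\sigma-2)\le4$. The classification therefore holds exactly for

$$0<\sigma\le\frac{3+\sqrt{17}}2\approx3.56 .$$

This includes the cubic equation and the quintic equation of Ref. [3]. Since (4) is linear in $f$, positive sums of such powers are included too.

If $f'=(1+\rho)^{-r}$, then $\rho^2f'''/f'=r(r+1)\rho^2/(1+\rho)^2$, which is less than 4 for $0\le r\le3/2$. In suitable units, the nonpolynomial models of Refs. [1] and [2] have, respectively,

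$$f'=\tfrac32(1+2\rho)^{-1/2}+\tfrac12(1+2\rho)^{-3/2},\qquad f'=(1+\rho)^{-1/2}.$$

Both satisfy (4) at all densities. The saturable law $f=\rho/(1+\rho)$ has $r=2$ and violates (4) for $\rho>2+\sqrt6$. At each such mean density some ring carries a train with no cubic counterpart.

Under (4), the set of labels $(j,n)$ depends on $f$ only through the healing length. Put $\Gamma=1/(2\pi^2\lambda^2)$, $d=2|n|-j$, and $e=2|n|+j$. For $\theta=0$, the bounds (7) show that the number of complex solutions, up to translation and phase, is

$$\mathcal N=2\,\#\{(d,e)\in\mathbb Z^2:\ 1\le d<e,\ \ d+e\equiv0\ (\mathrm{mod}\ 4),\ \ de<\Gamma\}.$$

For each $d<\sqrt\Gamma$ there are $(\Gamma/d-d)/4+O(1)$ choices of $e$. Hence $\mathcal N=\frac14\Gamma\ln\Gamma+O(\Gamma)$ on a long ring. The first pair is $(d,e)=(1,3)$, so complex solutions exist precisely when $L>\pi\sqrt6\,\xi$. The minimum size found in Ref. [4] is thus common to all these models.

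## VI. Conclusion

We have found all stationary solutions, in a box and on a ring, for every repulsive nonlinearity with $\rho^2f'''\le4f'$. They are plane waves, real trains of congruent arches, and one grey train for each pair $(j,n)$ satisfying (7). The condition cannot be weakened: if it fails at a single density, the list is incomplete on some ring.

Under the same condition every grey train is a saddle of the energy at fixed particle number, and only the single-notch trains have index one. This does not imply dynamical instability, since the time-dependent equation also conserves momentum. We have not determined the number of trains when the condition fails.

## Appendix A: A direction of negative second variation

We prove (18). Testing a second variation on derivatives of the solution is a classical device [14,15]. Here the second derivative leads to an exact identity in which (4) appears.

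### 1. An identity

Let $\ell=\rho_x/\rho$. The equation $\mathcal L\rho_x=0$ reads

$$(\rho\ell_x)_x=2\rho^2W''\ell .\tag{A1}$$

Since $\rho_{xx}/\rho=\ell_x+\ell^2$, it follows that

$$(\rho_{xx}/\rho)_x=2W''\rho_x+\ell\ell_x,\qquad\rho_{xxx}=\rho_x(2\rho W''+2\ell_x+\ell^2).$$

Integration by parts gives

$$\langle W''\rho_{xx}^2\rangle=\tfrac13\langle W''''\rho_x^4\rangle-\langle W''\rho_x\rho_{xxx}\rangle ,$$

$$\langle\rho\ell^2\ell_x^2\rangle=-\tfrac13\langle\ell^3(\rho\ell_x)_x\rangle=-\tfrac23\langle\rho^2W''\ell^4\rangle .$$

On substitution in (16), the terms in $(W'')^2$ and in $W''\ell_x$ cancel, leaving

$$H_0(\rho_{xx})=\tfrac13\left\langle(\rho^2W''''-4W'')\rho^2\ell^4\right\rangle .\tag{A2}$$

Here $\rho^2W''''-4W''=\rho^2f'''-4f'-16J^2/\rho^3$. For the other term in $H$ we use $\langle\rho_{xx}/\rho^2\rangle=2\langle\ell^2/\rho\rangle$.

As in Binet's treatment of central forces, we now take a multiple of the phase as independent variable and invert the dependent one. Put

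$$ds=dx/\rho,\qquad w=1/\rho,\qquad X=w_s=-\ell,\qquad\omega=2J,$$

and let $\langle\cdot\rangle_s$ denote the mean in $s$. Define

$$k(w)=2\rho^3f'(\rho),\qquad D(w)=2\rho^3(4f'-\rho^2f''')=-(w^2k''+8wk'+8k).$$

Condition (4) says that $D\ge0$. Equations (16) and (A2) become

$$\frac{H(\rho_{xx})}{\langle1/\rho\rangle}=-\frac16\langle DX^4\rangle_s+\frac{4\omega^2}3\left(\frac32\langle X^2\rangle_s^2-\langle X^4\rangle_s\right).\tag{A3}$$

The last bracket vanishes if $X$ is sinusoidal in $s$. We show that in general the sum is negative.

### 2. The anharmonic correction

Let $\beta=-k'$. Inequality (5) says that $w\beta>\frac43k$. Hence $\beta>0$, the product $wk$ is decreasing, and

$$(w^2\beta)'=D-6w\beta+8k<D .\tag{A4}$$

Equation (A1) is $X_{ss}=-(\omega^2-k)X$. Integrating once gives $w_{ss}=-g(w)$, where $g'=\omega^2-k$. The function $g$ is strictly convex, negative at the minimum of $w$, and positive at the maximum. It therefore has a single zero $c$ between them.

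Write $y=w-c$, with range $[-y_-,y_+]$, and $g=y\gamma(y)$. Then $y_-<c$, and $\gamma$ is positive and increasing. Define

$$B(y)=y^2\gamma'(y)=\int_0^yt\,\beta(c+t)\,dt\ge0 .$$

We have $X^2=U(y)$, where $U'=-2y\gamma$. Because $\gamma$ increases,

$$y_+\le y_-,\qquad U(-y)\ge U(y)\quad(0\le y\le y_+).\tag{A5}$$

Using $g=-X_s$ and integrating by parts,

$$\langle yg\rangle_s=\langle X^2\rangle_s,\qquad\langle ygX^2\rangle_s=\tfrac13\langle X^4\rangle_s,$$

$$\langle y^2g^2\rangle_s=\langle(y^3\gamma)'X^2\rangle_s=\langle X^4\rangle_s+\langle yBX^2\rangle_s .$$

The Cauchy-Schwarz inequality then gives

$$\langle X^2\rangle_s^2\le\tfrac14\langle(X^2+yg)^2\rangle_s=\tfrac23\langle X^4\rangle_s+\tfrac14\langle yBX^2\rangle_s .$$

Insert this in (A3) and use $ds=dy/\sqrt U$. We see that (18) follows from

$$3\omega^2I<\int_{-y_-}^{y_+}D(c+y)\,U^{3/2}dy,\qquad I=\int_{-y_-}^{y_+}yB\sqrt U\,dy .\tag{A6}$$

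### 3. Proof of (A6)

By (A5) and $B\ge0$,

$$I\le\int_0^{y_+}y\,[B(y)-B(-y)]\sqrt{U(y)}\,dy .$$

For $0<t\le y_+$, inequality (A4) gives

$$c^2[\beta(c+t)-\beta(c-t)]\le\Big[w^2\beta\Big]_{c-t}^{c+t}<\int_{-t}^tD(c+\tau)\,d\tau .$$

Multiplying by $t$ and integrating,

$$B(y)-B(-y)<\frac1{2c^2}\int_{-y}^y(y^2-\tau^2)D(c+\tau)\,d\tau .$$

Therefore

$$I<\frac1{2c^2}\int_{-y_+}^{y_+}d\tau\,D(c+\tau)\int_{|\tau|}^{y_+}y\,(y^2-\tau^2)\sqrt{U(y)}\,dy .$$

Let $\gamma_0=\gamma(0)$. For $y\ge|\tau|$ we have $y\le-U'(y)/(2\gamma_0)$, and so $y^2-\tau^2\le[U(|\tau|)-U(y)]/\gamma_0$. The inner integral is thus at most $2U(|\tau|)^{5/2}/(15\gamma_0^2)$. By (A5), $U(|\tau|)^{5/2}\le U(0)U(\tau)^{3/2}$. Hence

$$3\omega^2I<\frac{\omega^2U(0)}{5c^2\gamma_0^2}\int_{-y_+}^{y_+}D(c+\tau)\,U(\tau)^{3/2}d\tau .\tag{A7}$$

It remains to bound the prefactor. The inequality $\gamma(-y_-)>0$ says that $\omega^2$ exceeds the mean of $k$ over $[c-y_-,c]$. On that interval $k(w)\ge k(c)c/w$, so Jensen's inequality gives $\omega^2>k(c)\,c/(c-y_-/2)$. Equivalently,

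$$\gamma_0=\omega^2-k(c)>\frac{\omega^2y_-}{2c}.$$

Also $U(0)=2\int_0^{y_-}t\,\gamma(-t)\,dt\le\gamma_0y_-^2$. Together these give

$$\omega^2U(0)<2c\,y_-\gamma_0^2<2c^2\gamma_0^2 .$$

The prefactor in (A7) is therefore less than $2/5$. This proves (A6), and with it (18).

## Appendix B: A subspace of positive second variation

We prove (19). Since $H\ge H_0$, it suffices to treat $H_0$. We work on $[0,T/2]$ and take means over this interval. On functions vanishing at both ends, $H_0\ge0$, with equality only for multiples of the positive zero mode $\rho_x$.

Let $z$ solve

$$\mathcal Lz=1,\qquad z(0)=0,\qquad z_x(T/2)=0 .$$

Such a function exists. Take any solution vanishing at $0$ and add a suitable multiple of $\rho_x$, which is possible because $\rho_{xx}(T/2)=-2(b-a)R(b)\ne0$. The bilinear form then satisfies

$$H_0(z,\eta)=\langle\eta\rangle\quad\text{whenever }\eta(0)=0 .\tag{B1}$$

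We claim that $\langle z\rangle<0$. Integrating $\rho_x\mathcal Lz-z\mathcal L\rho_x=\rho_x$ from $0$ gives

$$z_x\rho_x-z\rho_{xx}=-2\rho(\rho-a).\tag{B2}$$

In particular $z(T/2)=-b/R(b)$. Define

$$q=\sqrt{\frac{\rho-a}{b-\rho}},\qquad\chi=\frac{\rho(\rho-a)}{2(b-a)R^{3/2}},$$

$$Z=\frac{(\rho-a)z}{\rho_x}+\chi q=\frac{\rho-a}{\rho_x}\left[z+\frac{\rho(\rho-a)}{(b-a)R}\right].$$

By (9), $\chi q_x=2\rho(\rho-a)^2/\rho_x^2$. Combined with (B2), this gives $Z_x=z+q\chi_x$.

The function $Z$ tends to zero at $x=0$. It also tends to zero at $T/2$, because the bracket and its derivative both vanish there while $\rho_x$ has a simple zero. Hence

$$\int_0^{T/2}z\,dx=-\int_a^bq\,\chi'(\rho)\,d\rho<0 ,$$

since $\chi$ is strictly increasing by (13). This proves the claim.

Now let $\eta(0)=0$ and $\langle\eta\rangle=0$. Choose $t$ so that $\eta+tz$ vanishes at $T/2$. By (B1),

$$0\le H_0(\eta+tz)=H_0(\eta)+t^2\langle z\rangle .$$

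Thus $H_0(\eta)\ge0$. Equality forces $t=0$ and $\eta\propto\rho_x$, and then $\langle\eta\rangle=0$ forces $\eta=0$. This proves (19).
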